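# A short proof of the adiabatic index theorem for stratified pseudomanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piazza and Zenobi proved that the adiabatic index on a Galois covering of a stratified pseudomanifold equals the parametrix index, and that Poincaré duality identifies it with the assembly map. We obtain their commutative square from one explicit \*-homomorphism, without representing K-theory classes by elliptic operators. We also give a short proof of the Poincaré duality isomorphism, which their proof imports.

## 1. The theorem and earlier proofs

Let $Z$ be a compact smoothly stratified pseudomanifold of any depth, $X$ its resolution, and $Z_\Gamma\to Z$ a Galois covering with countable group $\Gamma$. Put
$$T=C^*_r(T^{NC}X),\qquad J^\Gamma=C^*_r(\mathring X_\Gamma\times_\Gamma\mathring X_\Gamma),$$
and let $M:K_*(J^\Gamma)\to K_*(C^*_r\Gamma)$ be the Morita isomorphism. The remaining notation is recalled in §2.

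**Theorem** ([PZ, §9]). *The following hold in both parities.*

**(a)** *Every fully elliptic $P\in\Psi^0_c(G^\Gamma_\Phi)$ satisfies $\operatorname{Ind}^{ad}(\sigma_{nc}(P))=\operatorname{Ind}_\Gamma(P)$.*

**(b)** *The following square commutes:*
$$\begin{array}{ccc}
K_*(T)&\xrightarrow{\ \operatorname{Ind}^{ad}\ }&K_*(J^\Gamma)\\
{\scriptstyle \mathrm{PD}}\big\downarrow&&\big\downarrow{\scriptstyle M}\\
K_*^\Gamma(Z_\Gamma)&\xrightarrow{\ \mu_\Gamma\ }&K_*(C^*_r\Gamma).
\end{array}$$

**(c)** *$\mathrm{PD}$ is an isomorphism.*

**(d)** *$\mathrm{PD}(\sigma_{nc}(P))$ is the K-homology class $[P]$.*

### Earlier proofs

Piazza and Zenobi prove (a) and (b) in [PZ, §10], building on [MP] and [DS]. They identify $K_*(T)$ with a relative K-group of full symbols. This takes three symbol algebras, a nine-term diagram and a mapping-cone calculation. The identification is also in [DLR, Theorem 10.6].

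The shortest proof of that identification known to me is due to Skandalis and appears, for amenable groupoids, in Bohlen–Lescure [BL, §2]. It uses a chain of K-equivalences between groupoid, pseudodifferential and mapping-cone algebras. On either route, (b) is then obtained by checking it on operators, using (d).

Zenobi [Ze] later compared the whole adiabatic and Higson–Roe sequences, using Roe algebras, Paschke duality and the gauge adiabatic groupoid.

Parts (c) and (d) are imported in [PZ] from Debord–Lescure–Rochon [DLR, §11]. That work rests on the duality theorem of Debord and Lescure [DL], proved for a different groupoid by induction on depth.

### What is new

The statement is not new. The contribution is the proofs of (b) and (c).

* **The square (§4).** The classical embedding of invariant kernels into matrices over $\mathbb C\Gamma$, as in [CM], extends to the whole deformation groupoid. On $T^{NC}X$ it is multiplication by the Mishchenko projection. This proves (b) for all classes at once. It uses no pseudodifferential operators, symbol algebras, relative K-groups or mapping cones, and none of (a), (c), (d).
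* **The duality (§5).** Over a conical neighbourhood, the K-theory of $T$ is abstractly $\mathbb Z$. The index map is onto $\mathbb Z$, because the neighbourhood contains a smooth ball. It is therefore bijective, and no index has to be computed at a singular point. The Mayer–Vietoris method of [BT] and [Ki] then gives (c), with no second groupoid and no duality theorem for the links.

Part (a) is just naturality of the index under evaluation at $t=1$. I claim no novelty for this observation; see [Th, §1.2] and compare [AC, Proposition 3.5]. The argument for (d) is the usual one and is included for completeness.

We use standard KK-theory [Bl], Morita invariance for groupoids [MRW], Connes' Thom isomorphism [Co1], and the constructions recalled in §2. No index or duality theorem from [PZ], [DLR] or [DL] is used.

## 2. Definitions

### Spaces

The resolution $X$ is a compact manifold with corners, with a quotient map $q:X\to Z$. Its boundary hypersurfaces $H_1,\dots,H_k$ are partially ordered and carry fibrations $\phi_j:H_j\to S_j$. We have $q|_{H_j}=q_j\phi_j$ for maps $q_j:S_j\to Z$. Put $S_0=X$ and $q_0=q$. The strata of $Z$ are the manifolds $\Sigma_j=q_j(\mathring S_j)\cong\mathring S_j$. The resolution of $Z_\Gamma$ is $X_\Gamma=X\times_ZZ_\Gamma$.

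### Groupoids

Write $G=G_\Phi\rightrightarrows X$ for the groupoid of [DLR] and [PZ, §5]. It is Hausdorff, has Lie algebroid ${}^\Phi TX$, and is the pair groupoid over $\mathring X$. The sets $H_j'=H_j\setminus\bigcup_{H_l>H_j}H_l$ are invariant, partition $\partial X$, and fibre over $S_j$. Over them,
$$G|_{H_j'}=H_j'\times_{S_j}N_j\times_{S_j}H_j',\qquad N_j={}^\Phi TS_j\oplus\mathbb R. \tag{1}$$

The groupoid $G^\Gamma=G^\Gamma_\Phi$ is obtained by making the same construction on $X_\Gamma$ and dividing by $\Gamma$. The construction is local over $Z$, so the natural map $\pi:G^\Gamma\to G$ is a local diffeomorphism. It is bijective over $\partial X$.

The adiabatic groupoid is
$$G^\Gamma_{ad}={}^\Phi TX\times\{0\}\ \cup\ G^\Gamma\times(0,1]\ \rightrightarrows\ X\times[0,1].$$
Let $\mathcal G^\Gamma$ be its restriction to the complement of $\partial X\times\{1\}$, and put $A^\Gamma=C_r^*(\mathcal G^\Gamma)$. We omit the superscript for the trivial group. The map $\pi$ induces a local diffeomorphism $\mathcal G^\Gamma\to\mathcal G$. This is bijective over $X\times\{0\}\cup\partial X\times(0,1)$, and the common restriction to that set is $T^{NC}X$.

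By (1), the two ends of any arrow of $T^{NC}X$ lie over the same point of $Z$. So $C(Z)$ acts centrally on $T$, and multiplication is a \*-homomorphism
$$m:T\otimes C(Z)\to T.$$

For open $U\subset Z$, let $T(U)=C_0(U)T$. Split the units of $T^{NC}X$ into $X\times\{0\}$ and the sets $H_j'\times(0,1)$. By (1) and the Fourier transform, $T(U)$ has a finite composition series whose subquotients are Morita equivalent to
$$C_0\big(E_j|_{q_j^{-1}(U)}\big),\qquad j=0,\dots,k. \tag{2}$$
Here $E_0={}^\Phi T^*X$, and $E_j=N_j^*\times(0,1)\cong N_j^*\oplus\mathbb R$ for $j\geq1$. Each $E_j$ is a vector bundle over $S_j$ with even-dimensional total space.

All these pieces are amenable. Hence $T$ is nuclear, and restriction to $T^{NC}X$ or to $\partial X\times\{1\}$ gives an exact sequence of reduced algebras.

### The maps

Restriction gives homomorphisms
$$T\xleftarrow{\ \mathrm{ev}_0\ }A^\Gamma\xrightarrow{\ \mathrm{ev}_1\ }J^\Gamma .$$
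The surjection $\mathrm{ev}_0$ has nuclear quotient and contractible kernel $C_0((0,1],J^\Gamma)$, so it is a KK-equivalence. By definition,
$$\operatorname{Ind}^{ad}=\mathrm{ev}_{1*}\,\mathrm{ev}_{0*}^{-1}.$$

We have $J^\Gamma=\mathbb K(\mathcal E)$, where $\mathcal E$ is the Hilbert $C^*_r\Gamma$-module completing $C_c(\mathring X_\Gamma)$ for the inner product $\sum_\gamma\langle\xi,\gamma\eta\rangle_{L^2}\,\gamma$. This module defines $M$.

For the trivial group, put $\alpha=[\mathrm{ev}_0]^{-1}\otimes_A[\mathrm{ev}_1]\in KK(T,\mathbb C)$. Poincaré duality is the product with the Dirac element $m^*\alpha$:
$$\mathrm{PD}(x)=x\otimes_Tm^*\alpha\ \in\ KK_*(C(Z),\mathbb C)=K_*(Z)\cong K^\Gamma_*(Z_\Gamma).$$
The last isomorphism is the standard one, which lifts cycles to the covering. Part (d) shows that this formula agrees with the description of $\mathrm{PD}$ by quantization.

### Operators

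Let $I$ be an ideal in a unital C\*-algebra, and let $P$ have an inverse $Q$ modulo $I$. With $R_0=1-QP$ and $R_1=1-PQ$, put
$$\operatorname{ind}_I(P)=\left[\begin{pmatrix}R_0^2&R_0(1+R_0)Q\\R_1P&1-R_1^2\end{pmatrix}\right]-\left[\begin{pmatrix}0&0\\0&1\end{pmatrix}\right]\in K_0(I).$$
This class does not depend on $Q$. It corresponds to the Kasparov cycle of $P$ under $K_0(I)=KK(\mathbb C,I)$.

In the odd case $P$ is self-adjoint. Then $\operatorname{ind}_I(P)\in K_1(I)$ is the image, under the exponential map, of the positive spectral projection of $P$ modulo $I$.

Both definitions are natural for homomorphisms of pairs (algebra, ideal). They apply equally to operators between vector bundles, which we suppress from the notation.

An operator $P\in\Psi_c^0(G^\Gamma)$ is *fully elliptic* if its principal symbol and its restriction to $\partial X$ are invertible in the respective C\*-closures. Its parametrix index is $\operatorname{Ind}_\Gamma(P)=\operatorname{ind}_{J^\Gamma}(P)$, viewed in $K_*(C^*_r\Gamma)$ through $M$.

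Let $P_{ad}\in\Psi^0_c(G^\Gamma_{ad})$ have the principal symbol of $P$ for every $t$ and equal $P$ at $t=1$. In the odd case take it self-adjoint. The noncommutative symbol is
$$\sigma_{nc}(P)=\mathrm{ev}_{0*}\operatorname{ind}_{A^\Gamma}(P_{ad}).$$
The class $\operatorname{ind}_{A^\Gamma}(P_{ad})$ is called $[P^F_{ad}]$ in [PZ, §8.3]. We check next that it is defined.

## 3. Proof of (a)

Work in the C\*-closure of $\Psi^0_c(G^\Gamma_{ad})$. By ellipticity, $P_{ad}$ has an inverse $Q_1$ modulo $C_r^*(G^\Gamma_{ad})$. By full ellipticity, it has an inverse $Q_2$ modulo the kernel of restriction to $\partial X\times\{1\}$. Then $Q_1+Q_2-Q_1P_{ad}Q_2$ is an inverse modulo the intersection of these two ideals, which is $A^\Gamma$.

Evaluation at $1$ sends $P_{ad}$ to $P$ and $A^\Gamma$ to $J^\Gamma$. By naturality,
$$\operatorname{Ind}^{ad}(\sigma_{nc}(P))=\mathrm{ev}_{1*}\operatorname{ind}_{A^\Gamma}(P_{ad})=\operatorname{ind}_{J^\Gamma}(P)=\operatorname{Ind}_\Gamma(P).\qquad\square$$

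## 4. Proof of (b)

Cover $Z$ by open sets $O_1,\dots,O_N$ with sections $\tau_a:O_a\to Z_\Gamma$, and write $\tau_a=g_{ab}\tau_b$ on overlaps. Choose continuous $\chi_a\geq0$ supported in $O_a$ with $\sum\chi_a^2=1$. We use the same letters for the pullbacks to $X$ and $X\times[0,1]$. Put $\Lambda=M_N(C_r^*\Gamma)$. The Mishchenko projection is
$$e=(\chi_a\chi_b\,g_{ab})_{a,b}\in C(Z)\otimes\Lambda .$$

We use the standard formula for the assembly map of a covering:
$$\mu_\Gamma(y)=[e]\otimes_{C(Z)}y,\qquad y\in K_*(Z)\cong K_*^\Gamma(Z_\Gamma). \tag{3}$$
Indeed, a cycle $(H,F)$ lifts to $e(H\otimes\ell^2\Gamma)^N$ with operator $e(F\otimes1)e$. The assembly map of [BCH] replaces $\ell^2\Gamma$ by $C^*_r\Gamma$, which gives the product in (3). For the definition of $\mu_\Gamma$ by descent, (3) is proved in [La] and [KP].

**The homomorphism.** Let $g\in\mathcal G^\Gamma$ have range over $O_a$ and source over $O_b$. Lift it to the groupoid over $X_\Gamma\times[0,1]$ so that its range is $\tau_a(r(g))$. The source of the lift is then $c_{ab}(g)\,\tau_b(s(g))$, where $c_{ab}$ is a locally constant $\Gamma$-valued function. For $f\in C_c(\mathcal G^\Gamma)$ and $h\in\mathcal G$, define
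$$\theta(f)_{ab}(h)=\chi_a(r(h))\,\chi_b(s(h))\sum_{\pi(g)=h}f(g)\,c_{ab}(g).$$
Since $\pi$ is a local homeomorphism and $f$ has compact support, $\theta(f)$ lies in $C_c(\mathcal G)\otimes M_N(\mathbb C\Gamma)$. We give $\mathcal G^\Gamma$ the Haar system pulled back from $\mathcal G$, and compute $\theta$ on the two parts of the groupoid.

*Over $\mathring X\times\{t\}$ with $t>0$.* Here $f$ is an invariant kernel $f_t$ on $\mathring X_\Gamma$, and
$$\theta(f)_{ab}(x,y,t)=\chi_a(x)\chi_b(y)\sum_\gamma f_t(\tau_ax,\gamma\tau_by)\,\gamma .$$
This is the kernel of $\iota f_t\iota^*$, where
$$\iota:\mathcal E\to\big(L^2(\mathring X)\otimes C^*_r\Gamma\big)^N,\qquad(\iota\xi)_a(x)=\chi_a(x)\sum_\gamma\xi(\gamma^{-1}\tau_ax)\,\gamma .$$
The map $\iota$ is an isometry because $\sum\chi_a^2=1$, and its range projection is $e$. In particular, $\operatorname{Ad}\iota$ induces $M$.

The units $\mathring X\times(0,1]$ are dense and both groupoids are Hausdorff. So the regular representations at these units are jointly faithful on $A^\Gamma$ and on $A\otimes\Lambda$. It follows that $\theta$ extends to an isometric \*-homomorphism $A^\Gamma\to A\otimes\Lambda$.

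*On $T^{NC}X$.* Here $\pi$ is bijective, and both ends of a lifted arrow lie over the same point of $Z_\Gamma$. Hence $c_{ab}=g_{ab}$, and $\theta$ restricts to
$$\theta_0(f)=(m\otimes1)(f\otimes e).$$

**Conclusion.** We have a commutative diagram of \*-homomorphisms:
$$\begin{array}{ccccc}
T&\xleftarrow{\ \mathrm{ev}_0\ }&A^\Gamma&\xrightarrow{\ \mathrm{ev}_1\ }&J^\Gamma\\
{\scriptstyle\theta_0}\big\downarrow&&{\scriptstyle\theta}\big\downarrow&&\big\downarrow{\scriptstyle\operatorname{Ad}\iota}\\
T\otimes\Lambda&\xleftarrow{\mathrm{ev}_0\otimes1}&A\otimes\Lambda&\xrightarrow{\mathrm{ev}_1\otimes1}&\mathbb K(L^2(\mathring X))\otimes\Lambda .
\end{array}$$
In K-theory the top row is $\operatorname{Ind}^{ad}$ and the bottom row is the product with $\alpha$. So for every $x\in K_*(T)$,
$$M\operatorname{Ind}^{ad}(x)=\theta_{0*}(x)\otimes_T\alpha=(x\otimes[e])\otimes_{T\otimes C(Z)}m^*\alpha=[e]\otimes_{C(Z)}\mathrm{PD}(x).$$
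By (3), this is $\mu_\Gamma\mathrm{PD}(x)$. $\square$

Sections 3 and 4 replace the proof in [PZ, §10]. The next two sections prove what that proof imports.

## 5. Proof of (c)

The covering plays no role here. Let $V\subset Y\subset Z$, with $V$ open and $Y$ compact. Functions vanishing on $Y$ annihilate $T(V)$, so multiplication gives a homomorphism $T(V)\otimes C(Y)\to T$. The formula for $\mathrm{PD}$ therefore defines a map $K_*(T(V))\to K_*(Y)$, natural in $(V,Y)$.

For open $U$, let $Y$ run through the compact subsets of $U$ and take $V=\operatorname{int}Y$. In the limit we get
$$\mathrm{PD}_U:K_*(T(U))\to K_*^c(U):=\varinjlim_{Y\subset U}K_*(Y).$$
Call $U$ *good* if $\mathrm{PD}_U$ is bijective. We must show that $Z$ is good.

**Lemma 1.** *Let $B\subset\Sigma_i$ be open and homeomorphic to a Euclidean space. There is a good open set $W\subset Z$ with $W\cap\Sigma_i=B$ that meets only $\Sigma_i$ and strata above it.*

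*Proof.* We first construct $W$. If $i=0$, take $W=B$.

If $i\geq1$, use the collars constructed in [DLR, Lemma 1.4 and its proof]. There is a vector field on $X$ that points inward along $H_i$, is tangent to the other hypersurfaces, and projects to a vector field on $S_j$ whenever $H_j>H_i$. Flow $\phi_i^{-1}(B)$ along it for times in $[0,\varepsilon)$. The result is an open union of fibres of $q$ that misses every $H_j<H_i$. Let $W$ be its image in $Z$. Reversing the flow retracts $W$ onto $B$.

In both cases $W$ is contractible and $q_i^{-1}(W)=B$. For $j\neq i$, the set $q_j^{-1}(W)$ is either empty or a collar of the form $Y_j\times[0,\varepsilon)$.

A vector bundle over $Y_j\times[0,\varepsilon)$ is itself a product with $[0,\varepsilon)$, so its algebra of $C_0$-functions is contractible. Thus every subquotient (2) of $T(W)$ has zero K-theory, except for $j=i$. For $j=i$, the space $E_i|_B$ is an even-dimensional Euclidean space. Therefore
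$$K_0(T(W))\cong\mathbb Z,\qquad K_1(T(W))=0.$$

Since $W$ is contractible, $K_*^c(W)=K_*(\mathrm{pt})$, and $\mathrm{PD}_W$ becomes the index map $x\mapsto x\otimes_T\alpha$. A surjection $\mathbb Z\to\mathbb Z$ is bijective, so it suffices to find a class of index $1$.

The regular stratum is dense, so $W$ contains an open ball $D\cong\mathbb R^n$ of regular points. The restriction of $\mathcal G$ to $D\times[0,1]$ is the tangent groupoid of $\mathbb R^n$, that is, the groupoid of the action $v\cdot(x,t)=(x+tv,t)$. For this groupoid, the kernel of $\mathrm{ev}_1$ is
$$C_0(\mathbb R^n\times[0,1))\rtimes\mathbb R^n.$$
As in [Co2, II.5], this has zero K-theory by the Thom isomorphism $K_*(L\rtimes\mathbb R^n)\cong K_{*+n}(L)$. So the index maps $K_0(T(D))$ onto $K_0(\mathbb K(L^2(D)))=\mathbb Z$.

The inclusion of this open subgroupoid in $\mathcal G$ commutes with $\mathrm{ev}_0$ and $\mathrm{ev}_1$. Since $T(D)\subset T(W)$, we obtain a class of index $1$ in $K_0(T(W))$. $\square$

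The next lemma is the usual compatibility of cap products with connecting maps.

**Lemma 2.** *For open $U_1,U_2\subset Z$, the maps $\mathrm{PD}_U$ intertwine, up to sign, the Mayer–Vietoris sequences of $K_*(T(\cdot))$ and $K^c_*(\cdot)$.*

*Proof.* By passing to the limit, it suffices to treat compact sets $Y_1\subset U_1$ and $Y_2\subset U_2$, with interiors $V_1$ and $V_2$. Only the connecting maps need checking. Put
$$I=T(V_1\cap V_2)\subset L=T(V_1),\qquad I'=C_0(Y_1\setminus Y_2)\subset L'=C(Y_1).$$
These algebras are nuclear, so the two extensions have $KK^1$-classes $\delta$ and $\delta'$. The connecting maps are the composites
$$K_*(T(V_1\cup V_2))\to K_*(L/I)\xrightarrow{\ \delta\ }K_{*-1}(I),$$
$$K_*(Y_1\cup Y_2)\to KK_*(I',\mathbb C)\xrightarrow{\ \delta'\ }KK_{*-1}(L'/I',\mathbb C).$$
The first arrows are the quotient by $T(V_2)$ and the restriction to $I'$.

Multiplication $L\otimes L'\to T$ kills $I\otimes I'$. It therefore induces
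$$m_1:I\otimes(L'/I')\to T,\qquad m_2:(L/I)\otimes I'\to T.$$
The product with $m_2^*\alpha$ maps $K_*(L/I)$ to $KK_*(I',\mathbb C)$. It is compatible with the first arrows, because $I'$ annihilates $T(V_2)$.

For the second arrows, consider the extension
$$0\to\big(I\otimes(L'/I')\big)\oplus\big((L/I)\otimes I'\big)\to\frac{L\otimes L'}{I\otimes I'}\to(L/I)\otimes(L'/I')\to0 .$$
Dividing by each summand of the ideal in turn shows that its class is $(\delta\otimes1,\,1\otimes\delta')$. The homomorphism $(m_1,m_2)$ extends to the middle algebra, so it annihilates this class:
$$(\delta\otimes1)\otimes[m_1]+(1\otimes\delta')\otimes[m_2]=0 .$$
Multiplying on the left by $x\in K_*(L/I)$ and on the right by $\alpha$ gives the required compatibility. $\square$

Lemma 2 yields two rules.

1. If $U\cap V$ is good, then $U\cup V$ is good if and only if both $U$ and $V$ are. This is the five lemma.
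2. If a family of good sets is closed under finite intersections, then every union of its members is good. Finite unions follow from rule 1 by induction, and both theories commute with directed unions.

Now add the strata one at a time, each after all strata above it, so that every partial union is open. Let $O$ be a partial union all of whose open subsets are good; we start with $O=\emptyset$. Let $\Sigma$ be the next stratum.

For open $U\subset O\cup\Sigma$, both $O$ and $U\cap O$ are good. So rule 1 gives
$$U\text{ is good}\iff O\cup(U\cap\Sigma)\text{ is good}. \tag{4}$$

By Lemma 1 and (4), $O\cup B$ is good whenever $B$ is an open box, possibly empty, in a fixed chart of $\Sigma$. These sets are closed under intersection. By rule 2, $O\cup B$ is good for every open $B$ contained in a chart. A second use of rule 2 gives the same for every open $B\subset\Sigma$.

By (4), all open subsets of $O\cup\Sigma$ are good. After finitely many steps, $Z$ is good. $\square$

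## 6. Proof of (d)

First let $\Gamma$ be trivial. For $f\in C(Z)$, the commutator $[P_{ad},f\circ q]$ has zero principal symbol. It also vanishes over $\partial X\times\{1\}$, where $f\circ q$ is central by (1). So it lies in $A$.

By §3, $P_{ad}$ is invertible modulo $A$. After the usual normalization by functional calculus, it therefore defines a class $y\in KK_*(C(Z),A)$, and $\mathrm{ev}_{1*}y=[P]$.

The cycle $\mathrm{ev}_{0*}y$ is the cycle of $\sigma_{nc}(P)$ with $C(Z)$ acting through its central action on $T$. This says that $\mathrm{ev}_{0*}y=\sigma_{nc}(P)\otimes_T[m]$. Hence
$$\mathrm{PD}(\sigma_{nc}(P))=(\mathrm{ev}_{0*}y)\otimes_T\alpha=\mathrm{ev}_{1*}y=[P].$$

For general $\Gamma$, sum the compactly supported kernels of $P$ and $P_{ad}$ over the fibres of $\pi$. This gives operators $\bar P$ on $G$ and $\bar P_{ad}$ on $G_{ad}$. The principal symbols are unchanged, as are the restrictions to $t=0$ and to $\partial X$. So $\bar P$ is fully elliptic and $\sigma_{nc}(\bar P)=\sigma_{nc}(P)$.

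Over $O_a$, the operator $\bar P$ differs from the compression of $P$ to the sheet $\tau_a(O_a)$ by the contribution of the arrows with $c_{aa}\neq1$. After cutting off to a compact subset of $O_a$, those arrows in the support of $P$ form a compact set that misses both the units and the boundary. The difference is therefore locally compact. Thus $[P]$ is the lift of $[\bar P]$, and (d) follows from the first case. $\square$
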